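\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}

\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\gev}{\,{\rm GeV}}

\begin{document}

\title{Constraints on split-UED from High-Energy Precision Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We constrain the split-UED model with five independent, non-negative bulk masses. We give the contact interactions induced by the full tower of Kaluza-Klein (KK) gauge bosons in closed form. We show that the tower can only deplete the charged-current Drell-Yan spectrum below the compactification scale $R^{-1}$, and can only enhance quark-quark scattering. For large bulk masses, published LHC results then require $R^{-1}>7.3\tev$, whereas the $Z$-pole analysis reaches about $3\tev$. At $R^{-1}=1.5$ and $2\tev$, the allowed splitting between the first KK fermions and the lightest KK particle shrinks by a factor of about eight. If only the quarks have large bulk masses, a comparison with dijet data indicates $R^{-1}\gtrsim5.5\tev$. We also derive the leading-logarithmic one-loop corrections to the KK masses and couplings for general bulk mass. For a cutoff of $20/R$ they lower the two scales to $6.9$ and $4.5\tev$.
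\end{abstract}


\maketitle

A universal extra dimension (UED) \cite{ACD} is a flat interval, $|y|\le y_0\equiv\pi R/2$, which is accessible to every Standard Model field. The reflection $y\to-y$ acts on the four-dimensional spectrum as Kaluza-Klein (KK) parity and makes the lightest KK particle (LKP) stable. In the minimal model, the KK states of one level are split mainly by loop effects \cite{GGH,CMS,FKW}, and searches for their pair production require $R^{-1}\gtrsim1.4\tev$ \cite{MUEDLHC}.

Much larger splittings are possible in split-UED, where the fermions have KK parity-odd bulk masses \cite{ParkShu,KPR}. The same masses couple Standard Model fermions to the even KK gauge bosons. Flacke and Pasold \cite{FP} used the resulting shift of the Fermi constant to bound a universal bulk mass, and with it the splitting between the KK fermions and the LKP. They left open the case of unequal quark and lepton masses and the loop corrections to the spectrum. Later work added contact-interaction limits, LHC Run~1 resonance searches, a second bulk mass and boundary terms \cite{HKP,FMS,FKP}. The 13~TeV analysis of Ref.~\cite{EWKK} treats boundary terms without bulk masses. Ref.~\cite{HKP} notes that the radiative corrections to the split-UED masses are not known, and we are not aware of a later calculation.

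In this letter, we strengthen these bounds and address both open points. We rely on the growth of four-fermion amplitudes with energy, which has been developed into a precision test for Drell-Yan production in Ref.~\cite{Farina} and for dijets in Refs.~\cite{DPS,Alioli}. Each multiplet $a=Q,U,D,L,E$ is given its own generation-independent step-function mass of size $\mu_a$. We take $\mu_a\ge0$, because a negative value makes a KK fermion the LKP at tree-level. As in Ref.~\cite{FP}, the Higgs expectation value is flat and operators suppressed by the cutoff $\Lambda$ are omitted. All numbers below follow from the formulas given here and from published inputs. No event simulation or refit of LHC data is involved.

We first recall what is needed from the KK decomposition \cite{KPR,HKP}. The KK fermion masses are $m_n^2=\mu^2+k_n^2$, with $k_n=n/R$ at even levels and
\begin{equation}
k_n\cot (k_n y_0)=-\mu
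\label{kquant}
\end{equation}
at odd levels. The tree-level splitting from the LKP is $\Delta\equiv m_1R-1$. The zero-mode wave function is proportional to $e^{-\mu_a|y|}$. With $x_a=\mu_ay_0$ and $c_a=\coth x_a$, the fraction of its norm which lies within $|y|\le\tau y_0$ is
\begin{equation}
p_a(\tau)=A_a\left(1-e^{-2x_a\tau}\right),\qquad A_a=\tfrac12(1+c_a).
\end{equation}
The gauge modes at level $2n$ have profiles $\chi_n=\sqrt2\cos n\pi\tau$ and KK masses $M_n=2n/R$. Their coupling to the zero-mode, in units of the Standard Model coupling, is
\begin{equation}
F_{a,n}=\int_0^1\chi_n\,dp_a=\frac{\sqrt2\,x_a^2}{x_a^2+n^2\pi^2/4}\times
\begin{cases}c_a & n\ \text{odd},\\ 1& n\ \text{even}.\end{cases}
\label{coupl}
\end{equation}
In this phase convention every $F_{a,n}$ increases with $\mu_a$, from $0$ to $\sqrt2$.\footnote{For odd $n$ and $\omega=n\pi/2$, the logarithmic derivative is $2\omega^2/[x(x^2+\omega^2)]-2/\sinh2x$. It is positive because $\sinh 2x\ge2x+4x^3/3$ and $\omega>1$.}

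We now sum the tower. A flat Higgs profile does not mix different levels, so the even modes of a gauge boson $V$ have squared masses $m_V^2+M_n^2$. Between light fermions $a$ and $b$, the propagator $1/s$, with $s=q^2-m_V^2$, is therefore multiplied by
\begin{equation}
\Phi_{ab}(s)=1-sK_{ab}(s),\qquad K_{ab}(s)=\sum_{n\ge1}\frac{F_{a,n}F_{b,n}}{M_n^2-s}.
\label{Phi}
\end{equation}
The contact interactions are fixed by $C_{ab}=K_{ab}(0)$. Since $\int_0^1\chi_n\,d\tau=0$, an integration by parts gives $F_{a,n}=n\pi\int_0^1\sqrt2\sin(n\pi\tau)\,(p_a-\tau)\,d\tau$. Parseval's identity then yields\footnote{Integral representations of this type are known from warped models \cite{warped}. The limit of fully localized fermions is treated in Ref.~\cite{BPRS}.}
\begin{equation}
C_{ab}=y_0^2\int_0^1(p_a-\tau)(p_b-\tau)\,d\tau\equiv R^2\,w(x_a,x_b).
\label{Cint}
\end{equation}
The integrals which occur are
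\begin{equation}
\int_0^1\!p_ap_b\,d\tau=A_aA_b-\frac{A_b}{2x_a}-\frac{A_a}{2x_b}+\frac{A_a+A_b-1}{2(x_a+x_b)},\qquad
\int_0^1\!\tau p_a\,d\tau=\frac{A_a}{2}+\frac{A_a-1}{2x_a}-\frac1{4x_a^2},
\label{ints}
\end{equation}
and we find
\begin{equation}
w(x_a,x_b)=\frac{\pi^2}{16}\left[c_ac_b+\frac13+\frac1{x_a^2}+\frac1{x_b^2}
-(c_a+c_b)\left(\frac1{x_a}+\frac1{x_b}-\frac1{x_a+x_b}\right)\right].
\label{wab}
\end{equation}
For equal masses this becomes
\begin{equation}
w(x)=\frac{\pi^2}{16}\left[\coth^2x-\frac{3\coth x}{x}+\frac2{x^2}+\frac13\right],
\label{w}
\end{equation}
which rises from $\pi^2x^2/120$ at small $x$ to $\pi^2/12$ at large $x$.

LHC energies are not negligible compared to $R^{-1}$, so we also need to control $K_{ab}$ at $s\neq0$. All residues in Eq.~(\ref{Phi}) lie between $0$ and $2$. Replacing them by $2$ turns $\Phi_{ab}$ into the partial fraction expansion of $\sqrt s\,y_0\cot(\sqrt s\,y_0)$. For any bulk masses it follows that
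\begin{equation}
0\le\sqrt s\,y_0\cot(\sqrt s\,y_0)\le\Phi_{ab}(s)\le1-C_{ab}\,s\qquad\text{for }0\le s\le R^{-2}.
\label{timelike}
\end{equation}
Below the compactification scale, the tower thus depletes an $s$-channel rate at least as strongly as its contact term does. At spacelike momenta, $K_{ab}(-Q^2)$ is term by term a decreasing and convex function of $Q^2$, and
\begin{equation}
K_{ab}(-Q^2)\ge\frac{C_{ab}}{1+Q^2R^2/4}.
\label{spacelike}
\end{equation}
In both regions $K_{ab}$ increases with $\mu_a$ and $\mu_b$. A bound derived for equal masses therefore applies to the smaller of two unequal ones.

The shift of the Fermi constant found in Ref.~\cite{FP} is $\delta\equiv\delta G_f/G_f=m_W^2C_{LL}$, up to terms of relative order $m_W^2R^2$. To compare with that analysis, we insert its tree-level terms $(S,T,U)=(0,-1,4\sin^2\theta_W)\,\delta/\alpha$ into the fit used there. This gives $\chi^2\simeq3.0+31\,(\delta/\alpha)+444\,(\delta/\alpha)^2$, and $\chi^2<7.81$ corresponds to
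\begin{equation}
\delta<5.9\times10^{-4}.
\label{pole}
\end{equation}
The KK top loops relax this limit at small $R^{-1}$. By Eq.~(\ref{w}), it places no restriction on $\mu$ above $R^{-1}=3.0\tev$.\footnote{The contact-interaction limit $\Lambda_{eedd}>26.4\tev$ used in Ref.~\cite{HKP} gives $m_W^2C_{LQ}<1.2\times10^{-3}$ through $4\pi/\Lambda_{eedd}^2=(g^2/4-g'^2/12)\,C_{LQ}$. The matching in that reference contains an extra color factor. If it is kept, the limit is $4\times10^{-4}$ and the reach is $3.6\tev$.}

We turn to $pp\to\ell\nu$, which involves only the doublets. Its Born-level spectrum is that of the Standard Model multiplied by $|\Phi_{LQ}(\hat s-m_W^2)|^2$. The oblique parameter $W$ \cite{BPRS} multiplies the amplitude by $1-W\hat s/m_W^2$, up to terms which do not grow with energy \cite{Farina}. In this channel we can therefore identify $W=m_W^2C_{LQ}$, even if the bulk masses are not universal. From the transverse mass spectra at 13~TeV, CMS obtains \cite{CMSW}
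\begin{equation}
W=\left(-1.2^{+0.5}_{-0.6}\right)\times10^{-4}.
\end{equation}
Split-UED predicts $W\ge0$. To avoid profiting from the negative central value, we move it to zero and use the larger error. The one-sided 95\% c.l. limit is then
\begin{equation}
m_W^2R^2\,w(x_L,x_Q)<1.0\times10^{-4},\qquad\text{or}\qquad
R^{-1}>8.04\tev\,\sqrt{w(x_L,x_Q)} .
\label{DYbound}
\end{equation}
This is six times stronger than Eq.~(\ref{pole}), and it reaches $R^{-1}=7.3\tev$ for large masses.\footnote{Keeping the measured central value, with a Gaussian error of $0.5\times10^{-4}$ and a flat prior on $W\ge0$, would give $W<0.47\times10^{-4}$ and $10.6\tev$. The independent neutral-current limit $W<1.6\times10^{-4}$, quoted from CMS in Ref.~\cite{Vignaroli}, is of a size similar to Eq.~(\ref{DYbound}).} We use it for $R^{-1}\ge4\tev$. There Eq.~(\ref{timelike}) shows that the contact term underestimates the deficit for all $\sqrt{\hat s}\le4\tev$, which covers essentially the whole sample.

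For smaller $R^{-1}$, the second KK mode $W^{(2)}$ is produced on shell. Since $m_n\ge n/R$, it has no phase space for decays into KK states at tree-level. It is therefore a sequential $W'$ with rescaled couplings. With nine quark and three lepton channels, its peak yield scales as
\begin{equation}
F^2=\frac{4F_{Q,1}^2F_{L,1}^2}{3F_{Q,1}^2+F_{L,1}^2}\ge\min\left(F_{Q,1}^2,F_{L,1}^2\right).
\label{Feff}
\end{equation}
Let $N_B$ be the background in a bin containing the Jacobian peak, and $N_S$ the yield of a sequential $W'$. In the narrow-width approximation the excess is $F^2[N_S+O(N_B)]$. The second term collects interference and off-peak contributions, which are not enhanced by the inverse width.

We take the electron-channel yields from Table~1 of the ATLAS search \cite{ATLASW}. For $2<m_T<3\tev$, 17 events are observed, $N_B=20.2\pm3.1$, and $N_S=860$ for a mass of $3\tev$. For $m_T>3\tev$, no event is observed, $N_B=1.3\pm0.5$, and $N_S=86$ $(13.6)$ for a mass of $4$ $(5)\tev$. We allow an excess of $11$ events in the first bin, which is $1.96$ standard deviations of the background count, and the Poisson limit of $3.0$ events in the second. To cover the $O(N_B)$ terms we use only half of $N_S$, which leaves margins of $21N_B$, $33N_B$ and $5N_B$. The result is
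\begin{equation}
F<0.16,\ 0.26,\ 0.66\qquad\text{for}\qquad R^{-1}=1.5,\ 2,\ 2.5\tev .
\label{resbound}
\end{equation}

All of these limits disappear for $\mu_L=0$, the case singled out in Ref.~\cite{FP}. KK gluon exchange remains, however, and it modifies the dijet angular distribution. CMS excludes the color-singlet interaction $-(2\pi/\Lambda_{LL}^2)(\bar q_L\gamma^\mu q_L)^2$, which interferes constructively with QCD, up to $\Lambda_{LL}=37\tev$ \cite{CMSjj}. We compare the tower with this benchmark at leading order in $qq\to qq$, which dominates at large dijet mass. Antiquarks in the initial state and electroweak exchange are neglected.

Define $G_t=1/|\hat t|+K(\hat t)$ and $G_u=1/|\hat u|+K(\hat u)$. For two quarks of equal chirality, the squared amplitudes, symmetrized in $\hat t\leftrightarrow\hat u$, are proportional to $\alpha_s^2\hat s^2$ times
\begin{equation}
\begin{aligned}
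G_t^2+G_u^2-\tfrac23G_tG_u&=\tfrac13(G_t+G_u)^2+\tfrac23(G_t-G_u)^2&&\text{(equal flavors)},\\
G_t^2+G_u^2&=\tfrac12(G_t+G_u)^2+\tfrac12(G_t-G_u)^2&&\text{(different flavors)}.
\end{aligned}
\label{qq}
\end{equation}
Let $\Sigma=1/|\hat t|+1/|\hat u|$ and $\bar K=K(-\hat s/2)$. Convexity and $|\hat t|+|\hat u|=\hat s$ imply $G_t+G_u\ge\Sigma+2\bar K$. Both $1/Q^2$ and $K(-Q^2)$ decrease with $Q^2$, so $|G_t-G_u|$ is at least as large as in QCD. The two lines of Eq.~(\ref{qq}) therefore exceed their QCD values by at least
\begin{equation}
\tfrac43\bar K(\Sigma+\bar K)\qquad\text{and}\qquad2\bar K(\Sigma+\bar K).
\end{equation}
The opposite-chirality terms, $\hat u^2G_t^2+\hat t^2G_u^2$, increase as well.

For the benchmark, set $\kappa=3/(\alpha_s\Lambda_{LL}^2)$. For a single flavor, the Fierz identity $(\bar q_L\gamma^\mu T^Aq_L)^2=\frac13(\bar q_L\gamma^\mu q_L)^2$ shows that it is equivalent to a constant $K=\kappa$, with excess $\frac43\kappa(\Sigma+\kappa)$. For different flavors it does not interfere with QCD, and the excess is $\kappa^2$. The benchmark acts on one chirality and the tower on both. Hence the tower gives at least the benchmark excess, at every angle and for every flavor pair, as soon as $\bar K\ge\kappa/\sqrt2$. This statement does not depend on the parton distributions or on the KK gluon widths.

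We evaluate this condition at the largest observed dijet mass, $\sqrt{\hat s}=8.3\tev$ \cite{CMSjj}, with $\alpha_s=0.073$, so that it also holds at all lower masses. With Eq.~(\ref{spacelike}), a signal below the excluded one requires
\begin{equation}
w(x_q)<0.0212\left[\left(R^{-1}/\!\tev\right)^2+8.6\right],\qquad x_q=\min(x_Q,x_U,x_D).
\label{jjbound}
\end{equation}
This reaches $R^{-1}=5.5\tev$ for any lepton masses. If nothing is assumed about $\mu_U$ and $\mu_D$, it holds for $x_Q$ with the right-hand side multiplied by $\sqrt2$, and reaches $4.3\tev$. Reading Eq.~(\ref{jjbound}) as an exclusion involves one further assumption. CMS fits normalized distributions, so an ordering of the cross sections does not strictly order the likelihoods. The additional terms lack the Rutherford pole and populate central angles, as the benchmark does, and we assume that they do not weaken the limit.

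\begin{table}[t]
\caption{Tree-level upper limits on the bulk mass and on the splitting $\Delta=m_1R-1$. The $\ell\nu$ limits apply to $\min(\mu_Q,\mu_L)$. They follow from Eq.~(\ref{resbound}) up to $2.5\tev$ and from Eq.~(\ref{DYbound}) above. Entries in parentheses lie at the edge of the respective approximation and are estimates only. The loop factor $\xi_1$ of Eq.~(\ref{dm}) is evaluated at the $\ell\nu$ limit. The dijet limits apply to $\min(\mu_Q,\mu_U,\mu_D)$. The last column is our evaluation, Eq.~(\ref{pole}), of the constraint of Ref.~\cite{FP}. A dash means that there is no limit.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 &\multicolumn{3}{c}{$pp\to\ell\nu$}&\multicolumn{2}{c}{dijets}&$Z$-pole\\
$R^{-1}$ [TeV]&$\mu R$&$\Delta$&$\xi_1$&$\mu R$&$\Delta$&$\Delta$\\
\hline
1.5&0.18&0.12&0.89&1.3&1.0&0.9\\
2.0&0.30&0.20&0.83&1.5&1.1&1.6\\
2.5&(0.82)&(0.58)&0.60&1.7&1.3&3.6\\
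3.0&(0.94)&(0.67)&0.56&2.1&1.6&--\\
4.0&1.4&1.0&0.43&3.4&2.8&--\\
5.0&2.2&1.7&0.30&10&9.5&--\\
6.0&4.0&3.3&0.14&--&--&--\\
\hline
reach for $\mu R\to\infty$&\multicolumn{3}{c}{$7.3\tev$}&\multicolumn{2}{c}{$5.5\tev$}&$3.0\tev$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} converts the limits into bounds on $\mu R$ and, through Eq.~(\ref{kquant}), on the mass splitting. At low $R^{-1}$ the allowed splitting is now no larger than the loop corrections of minimal UED. A bound on the physical masses therefore requires these corrections at $\mu\ne0$. We derive their logarithmic part, which is the accuracy at which the boundary corrections are given in Ref.~\cite{CMS}, and we follow that reference in setting the boundary terms to zero at the cutoff. Yukawa couplings are neglected, so the result does not cover the top multiplets.

At $\mu=0$, the logarithmic corrections are $\delta m_n/m_n=\epsilon$, with \cite{CMS}
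\begin{equation}
\epsilon_a=\frac94\lambda\sum_ig_i^2C_i(a),\quad
\epsilon_B=-\frac{g'^2}{12}\lambda,\quad
\epsilon_W=\frac{15g^2}{4}\lambda,\quad
\epsilon_G=\frac{23g_s^2}{4}\lambda,\quad
\lambda=\frac{\ln\Lambda^2R^2}{16\pi^2}.
\end{equation}
Here $C_i(a)$ is the quadratic Casimir, or the squared hypercharge. For $\Lambda R=20$ and $(g'^2,g^2,g_s^2)=(0.135,0.40,1.0)$ one has $\epsilon_L=0.028$, $\epsilon_Q=0.14$, $\epsilon_W=0.057$ and $\epsilon_G=0.22$. The shift of the LKP mass is negligible.

To extend this to $\mu\neq0$, we use that one-loop divergences are local and polynomial in $\mu$. In the five-dimensional bulk there are no one-loop logarithms, and the power divergences are absorbed into the bulk parameters. A divergence localized at $y=0$ or $y=\pm y_0$ has a coefficient proportional to $g_5^2\mu^j$, where $g_5^2$ has mass dimension $-1$. It therefore multiplies an operator of dimension at most $5-j$. Gauge kinetic terms have dimension five, so they occur only with $j=0$. For $j\ge1$, the only fermion operators are $\bar\Psi\Psi$ and $\bar\Psi\gamma_5\Psi$, of dimension four. Both are odd under KK parity, $\Psi(y)\to\pm\gamma_5\Psi(-y)$, and cannot appear at $y=0$. Both vanish at $y=\pm y_0$, where the chirality $\Psi_-$ without a zero-mode is zero. Terms with $j=0$ do not depend on the bulk mass, and so none arises at the kink. The localized gauge and fermion divergences are thus exactly those of minimal UED.\footnote{Localized Higgs mass terms are allowed at all three points. Our assumption of a flat Higgs profile sets their renormalized values to zero.}

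Two fermion operators survive at the boundaries, $\bar\Psi_+i\gamma^\mu D_\mu\Psi_+$ and $\bar\Psi_+D_5\Psi_-+{\rm h.c.}$ At first order, the equation of motion reduces the second to the first \cite{APS}. This step does not introduce $\mu$, because the mass term in that equation multiplies $\Psi_-=0$. The entire effect is therefore one kinetic term per field at each boundary, with a $\mu$-independent coefficient $r$. Terms of this form were studied with free coefficients in Ref.~\cite{FKP}. A mode with normalized profile $f_n$ is shifted by $\delta m_n/m_n=-rf_n(y_0)^2$. At $\mu=0$ one has $f_n(y_0)^2=1/y_0$, which fixes $r=-\epsilon y_0$.

For $\mu\neq0$ and $y>0$, the profile of $\Psi_-$ is $N_n\sin k_n(y_0-y)$, with $N_n^{-2}=y_0-\sin(2k_ny_0)/2k_n$. This equals $y_0$ at even levels and, by Eq.~(\ref{kquant}), $y_0+\mu/m_n^2$ at odd levels. The Dirac equation gives $|f_n(y_0)|=N_nk_n/m_n$, and we obtain
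\begin{equation}
\frac{\delta m_n}{m_n}=\epsilon_a\,\xi_n,\qquad
\xi_n=\begin{cases}\dfrac{k_n^2}{m_n^2+2\mu_a/\pi R}& n\ \text{odd},\\[3mm]
\dfrac{k_n^2}{m_n^2}& n\ \text{even}.\end{cases}
\label{dm}
\end{equation}
The gauge boson shifts keep their minimal UED values. Ref.~\cite{FP} estimated that the fermion corrections would also stay close to these values. Eq.~(\ref{dm}) confirms this at small $\mu R$, but at large $\mu R$ the relative correction falls as $\xi_1\simeq4/(\mu R)^2$. Terms without $\ln\Lambda$, including those of relative order $g_i^2\mu R/16\pi^2$, are beyond this approximation.

The same boundary terms determine the corrections to the couplings. They move a fraction of each zero-mode norm to $\tau=1$. To first order, the fermion and gauge distributions for $\tau<1$ become
\begin{equation}
\tilde p_a=(1+\epsilon_a\beta_a)\,p_a,\qquad \tilde p_V=(1+\epsilon_V)\,\tau,\qquad
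\beta_a=p_a'(1)=\frac{2x_a}{e^{2x_a}-1}.
\end{equation}
The gauge modes are now $\chi_n=\sqrt2\cos[n\pi(1+\epsilon_V)\tau]$, and $F_{a,n}=\int\chi_n\,d\tilde p_a$. They are orthonormal with respect to $d\tilde p_V$, and their equation of motion gives $\int_0^1\chi_m'\chi_n'\,d\tau=(1-\epsilon_V)\,y_0^2M_n^2\,\delta_{mn}$ with the corrected masses. The steps which led to Eq.~(\ref{Cint}) now give
\begin{equation}
C_{ab}=(1-\epsilon_V)\,y_0^2\int_0^1(\tilde p_a-\tilde p_V)(\tilde p_b-\tilde p_V)\,d\tau .
\end{equation}
For equal bulk masses, let $I=4w/\pi^2$ and $J=\int_0^1\tau p\,d\tau-1/3$, which is known from Eq.~(\ref{ints}). Then
\begin{equation}
\frac{\delta C_{ab}}{C_{ab}}=-\epsilon_V\left(1+\frac{2J}{I}\right)+(\epsilon_a+\epsilon_b)\,\beta\left(1+\frac JI\right).
\end{equation}
For $C_{LQ}$ this amounts to $-18\%$, $-16\%$ and $-14\%$ at $\mu R=1.4$, $2.2$ and $4.0$. The corresponding limits on $R^{-1}$ decrease by less than $10\%$. For $\mu R\to\infty$ the correction is $-2\epsilon_V$, and its only effect is to replace $R^{-1}$ by the corrected KK gauge boson mass. The reach in $R^{-1}$ becomes $6.9\tev$ for $\ell\nu$ and about $4.5\tev$ for dijets.

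In the resonance region the bulk mass is small, and to first order
\begin{equation}
F_{a,1}\simeq\sqrt2\left(\frac{2\mu_aR}{\pi}+\epsilon_a-\epsilon_V\right),\qquad \Delta\simeq\frac{2\mu_aR}{\pi}.
\end{equation}
At $\mu_a=0$ this reproduces, up to the phase convention, the KK number violating coupling of Ref.~\cite{CMS}, which checks our reduction to a single boundary operator. For a universal mass, $F_{Q,1}>F_{L,1}$, so Eqs.~(\ref{Feff}) and (\ref{resbound}) bound $F_{L,1}$. We neglect terms of order $\epsilon\mu R$ and the near-threshold decays opened by the mass shifts. The limit on the physical splitting is then the tabulated one plus $\epsilon_W$ for the lepton doublets, and plus a further $\epsilon_Q-\epsilon_L$ for the quark doublets. At $R^{-1}=1.5$ $(2)\tev$, the KK leptons lie within about $18\%$ $(26\%)$ of the LKP, and the KK quarks within about $29\%$ $(37\%)$.

\emph{Summary and Outlook:} We obtained the contact interactions of split-UED in closed form for five independent bulk masses, together with inequalities which control the full KK tower at LHC energies. Charged-current Drell-Yan data improve the limit of Ref.~\cite{FP} on the contact term by a factor of six and extend its reach from $3.0$ to $7.3\tev$. At $R^{-1}=1.5$ and $2\tev$, the allowed tree-level splitting drops from $0.9$ and $1.6$ to $0.12$ and $0.20$. A spectrum in which only the KK quarks are heavy escapes these limits. Subject to the assumption stated after Eq.~(\ref{jjbound}), it is constrained by dijets up to $5.5\tev$.

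We also showed that the bulk masses generate no new logarithmic divergences in the gauge and fermion sectors. This gives the leading one-loop masses and couplings for general $\mu$, and replaces the earlier estimate of the loop effects by a calculation.

The interval $2\tev<R^{-1}<4\tev$, where the narrow-width and contact descriptions meet, is covered only by estimates in the $\ell\nu$ channel. A fit of the exact form factor, Eq.~(\ref{Phi}), would close it, and the same fit to the dijet data would remove the remaining assumption there. For heavy towers, Eq.~(\ref{wab}) can be inserted directly into global Drell-Yan likelihoods \cite{DYSMEFT}, whose neutral-current data would also test $\mu_E$.

\end{document}
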